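\documentclass[a4paper,leqno]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\po}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Invariant Gibbs measures for viscous and inviscid shell models:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessaih and Ferrario proved that the GOY and SABRA shell models, with
viscosity and a matching noise, have a unique global flow preserving the
Gibbs measure of the energy, and that the inviscid models have a stationary
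solution with this law. We give a short proof of both results. One estimate
on the increments of a single shell produces a stationary solution of either
equation. In the viscous case, the map that sends a path to its initial value
and its noise is continuous and one-to-one, and the flow is its inverse.
\end{abstract}

\section{Introduction}
A positive quadratic invariant of an inviscid fluid defines a Gaussian measure
of Gibbs type. One expects this measure to be preserved by the inviscid motion,
and also by the viscous motion when a suitable noise balances the dissipation.
The difficulty is that the typical velocity has infinite energy. For 2D fluids
and the measure given by the enstrophy, the problem was studied in
\cite{ac,dd,deb,af}, among other papers.

Shell models replace the velocity field by complex amplitudes $u_n$, $n\ge1$,
attached to the wavenumbers $k_n=k_0\lambda^n$, where $k_0>0$ and $\lambda>1$.
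They have the form
\[
 \dot u_n+\nu k_n^2u_n+b_n(u,u)=f_n,\qquad u_{-1}=u_0=0 .
\]
Given real parameters $a,b$, the GOY model \cite{G,goy} corresponds to
\[
 b_n(u,v)=i(ak_{n+1}\bar u_{n+1}\bar v_{n+2}+bk_n\bar u_{n-1}\bar v_{n+1}
 -ak_{n-1}\bar u_{n-1}\bar v_{n-2}-bk_{n-1}\bar u_{n-2}\bar v_{n-1})
\]
and the SABRA model \cite{sabra} to
\[
 b_n(u,v)=-i(ak_{n+1}\bar u_{n+1}v_{n+2}+bk_n\bar u_{n-1}v_{n+1}
 +ak_{n-1}u_{n-1}v_{n-2}+bk_{n-1}u_{n-2}v_{n-1}).
\]

Bessaih and Ferrario \cite{BF} considered the Gibbs measure $\mu^\nu$ of the
energy for these models. Their main theorem says that the stochastic viscous
equation has a unique global strong solution for $\mu^\nu$-a.e.\ initial
value, that all moments of this solution are finite, and that $\mu^\nu$ is
invariant. The proof follows the scheme of \cite{deb}. A local solution is
built by a fixed point argument, from bilinear Sobolev estimates and the
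regularity of an Ornstein--Uhlenbeck process. Invariance for the Galerkin
systems comes from a theorem on cores of Kolmogorov operators. The Galerkin
solutions converge locally in time, and a weak-$*$ limit of them supplies the
bound needed to continue the local solution. A second limit, in which
viscosity and noise vanish, then gives a stationary inviscid solution. We know
of no other proof of the viscous theorem; the energy method of the later paper
\cite{BF2} concerns measures carried by velocities of finite energy.

In this paper we obtain the same statements in the opposite order, starting
from the stationary solutions. We work in the product topology, in which the
nonlinearity is continuous. For a stationary Galerkin solution, the equation
itself shows that the increment of the $n$-th shell over a time $h$ is at most
of order $\min(1,k_n\sqrt h)$. This one estimate gives both compactness and
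the moment bounds, with or without viscosity. In the viscous case the noise
is an explicit continuous function of the path, and a few lines show that
the initial value and the noise determine the path. Inverting this
correspondence yields the strong solution. Its moments and the invariance of
$\mu^\nu$ are then read off from the stationary solution by Fubini's theorem.
Thus we need no local existence theory, continuation argument,
Ornstein--Uhlenbeck process, theorem on cores or vanishing viscosity limit.
No result of \cite{BF} is used.

The tools are classical, and our contribution is the short route through them.
Taking limits of stationary Galerkin solutions, for both the viscous and the
inviscid equation, goes back to Albeverio and Cruzeiro \cite{ac}; pathwise
uniqueness in that viscous setting was proved by Albeverio and Ferrario
\cite{af}. Montagnani \cite{M} applied the compactness method to an inviscid
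shell model with a Gaussian invariant measure, by means of the Aubin--Lions
lemma. Compactness shell by shell is usual for data of finite energy (see again
\cite{M}). Our uniqueness proof combines a weighted supremum norm, as in
Romito's work on the dyadic model \cite{R}, with Bielecki's exponential weight
in time. The passage from weak existence and uniqueness to strong existence is
the principle of Yamada and Watanabe \cite{YW} (see also \cite{K}); here it has
an elementary proof, which we include.

Section \ref{S-FS} introduces the notation and constructs the stationary
solutions. Section \ref{S-visc} proves the main theorem, on the stochastic
viscous model. Section \ref{S-inv} deduces the result for the inviscid model.

\section{Functional setting}\label{S-FS}
We identify $\mathbb C$ with $\R^2$ and fix $\nu>0$. The $L^p$ norm of a
random variable is written $\|\cdot\|_p$. Constants $C$ may change from line
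to line. They may depend on the model, on $\nu$ and on the parameters
$\alpha,\theta,p,T$ below, but never on the indices $n$ and $M$.

\subsection{Spaces and operators}
Let $S=(\R^2)^\infty$ with the product topology, and let $\cC=C([0,\infty);S)$
with the topology of locally uniform convergence of each component. Both
spaces are Polish. Set $(Ax)_n=k_n^2x_n$ and
\[
 H^\alpha=\Big\{x\in S:\ \|x\|_{H^\alpha}^2=\sum_n k_n^{2\alpha}|x_n|^2<\infty\Big\},
 \qquad \mathbb H=\bigcap_{\alpha>0}H^{-\alpha}.
\]
The Borel $\sigma$-field of each of these sequence spaces is generated by the
components. For $u\in\cC$ and $\alpha,T>0$ put
\[
 N_{\alpha,T}(u)=\sum_n k_n^{-\alpha}\sup_{0\le t\le T}|u_n(t)| .
\]
If this is finite, then $u\in C([0,T];H^{-\alpha})$ by the Weierstrass test, and
\begin{equation}\label{N}
 \|u\|_{C([0,T];H^{-\alpha})}\le N_{\alpha,T}(u).
\end{equation}

Write $[x]_n=\max\{|x_m|:1\le|m-n|\le2\}$. We consider any real bilinear map
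$B:S\times S\to S$, abbreviate $B(x)=B(x,x)$, and assume that
\begin{gather}
 |B_n(x,y)|\le Ck_n[x]_n[y]_n,\label{B1}\\
 \sum_nB_n(x)\cdot x_n=0\quad\text{for finitely supported }x.\label{B2}
\end{gather}
By \eqref{B1}, $B_n(x)$ is a polynomial in $x_{n\pm1},x_{n\pm2}$ alone.

Both models of the introduction, with $B_n=b_n$, clearly satisfy \eqref{B1}.
After a shift of indices, the sum $\sum_nb_n(x,x)\bar x_n$ equals $0$ for GOY
and $-2i(a+b)\sum_nk_n\Re(\bar x_{n-1}\bar x_nx_{n+1})$ for SABRA. Its real
part vanishes in both cases, which is \eqref{B2}.

\subsection{Gibbs measure of the energy}
Let $\mu^\nu$ be the product of the Gaussian measures
$\frac\nu{2\pi}e^{-\nu|x_n|^2/2}dx_n$, $n\ge1$, and let $\xi$ be a random
variable with law $\mu^\nu$. For every $p\in[1,\infty)$,
\begin{equation}\label{gauss}
 \|\xi_n\|_p+\big\|[\xi]_n^2\big\|_p\le C .
\end{equation}
Since $\sum_nk_n^{-\alpha}<\infty$ for all $\alpha>0$, we have
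$\mu^\nu(\mathbb H)=1$. A process is called \emph{$\mu^\nu$-stationary} if its
law is invariant under time shifts and its law at each time is $\mu^\nu$.

\subsection{The equations}
Let $w=(w_n)_{n\ge1}$ be a sequence of independent standard Brownian motions
in $\R^2$, independent of $\xi$, on a complete probability space. Let
$\{\mathbb F_t\}$ be the filtration of $w$, augmented by the null sets.
We treat together the stochastic viscous model ($\ep=1$) and the deterministic
inviscid model ($\ep=0$):
\begin{equation}\label{eq}
 du+[\ep\nu Au+B(u)]\,dt=\ep\sqrt{2A}\,dw,\qquad \ep\in\{0,1\}.
\end{equation}
The equation is understood in integral form, component by component. By
variation of constants in each component, this is equivalent to the mild form
used in \cite{BF}. Solving for the noise, we define for any $u\in\cC$
\[
 W^\ep_n(u)(t)=\frac1{\sqrt2\,k_n}\Big(u_n(t)-u_n(0)
 +\int_0^t\big[\ep\nu k_n^2u_n(s)+B_n(u(s))\big]ds\Big)
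\]
and
\[
 \Phi^\ep(u)=\big(u(0),W^\ep(u)\big).
\]
Thus $u$ solves \eqref{eq} with $u(0)=x$ exactly when
$\Phi^\ep(u)=(x,\ep w)$ a.s. The solution is \emph{strong} if it is adapted to
$\{\mathbb F_t\}$, enlarged by the initial value when that is random.
The map $\Phi^\ep:\cC\to S\times\cC$ is continuous, because each $B_n$ is a
polynomial in finitely many components.

\subsection{Stationary solutions}
\begin{proposition}\label{P-stat}
For each $\ep\in\{0,1\}$ there exists, on some probability space, a
$\mu^\nu$-stationary process $v$ with paths in $\cC$ such that $\Phi^\ep(v)$
has the same law as $(\xi,\ep w)$ and
\begin{equation}\label{mom}
 \E\,N_{\alpha,T}(v)^p<\infty\qquad\text{for all }\alpha,T>0,\ p\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: finite dimensional approximation.}
Let $\Pi_M$ be the projection onto the first $M$ components. We identify its
range with $\R^{2M}$, with Euclidean norm $|\cdot|$. Fix a smooth, compactly
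supported $\chi:\R\to[0,1]$ equal to $1$ on $[0,1]$, and set
$B^M(x)=\chi(|x|^2/M^2)\,\Pi_MB(x)$ on $\R^{2M}$. The equation
\begin{equation}\label{gal}
 du^M+[\ep\nu Au^M+B^M(u^M)]\,dt=\ep\sqrt{2A}\,\Pi_M\,dw,\qquad u^M(0)=\Pi_M\xi,
\end{equation}
has additive noise and a smooth drift with bounded derivatives, hence a unique
global solution. Let $P^M_t$ be its Markov semigroup and $K$ its generator. For
such coefficients and $\phi\in C_b^2$, the function $P^M_t\phi$ is bounded in
$C_b^2$, locally uniformly in $t$, and solves the backward equation
$\partial_tP^M_t\phi=KP^M_t\phi$ (see, e.g., \cite[Chapter 5]{F}).

Let $\rho$ be the density of $\Pi_M\xi$. The field $\Pi_MB$ on $\R^{2M}$ is
divergence free, since $B_n$ does not depend on $x_n$, and it is orthogonal to
$x$ by \eqref{B2}. Its product with a smooth radial function is therefore
divergence free, so $\dv(\rho B^M)=0$. As $\nabla\rho=-\nu x\rho$, for
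$\psi\in C_b^2$ we get
\[
 \rho K\psi=\rho\big[\ep\dv(A\nabla\psi)-(\ep\nu Ax+B^M)\cdot\nabla\psi\big]
 =\dv\big(\ep\rho A\nabla\psi-\psi\rho B^M\big).
\]
Hence $\frac d{dt}\int\rho\,P^M_t\phi\,dx=\int\rho\,KP^M_t\phi\,dx=0$, and $u^M$ is
stationary.

\smallskip
\emph{Step 2: the estimate.}
By stationarity, \eqref{B1} and \eqref{gauss}, at every time $t$
\begin{equation}\label{fixed}
 \|u^M_n(t)\|_p\le C,\qquad \|B_n(u^M(t))\|_p\le Ck_n .
\end{equation}
So the $n$-th component of the drift in \eqref{gal} has $L^p$ norm at most
$Ck_n^2$. Bounding an increment either by \eqref{fixed} or by integrating
\eqref{gal}, we find, for all $t,h\ge0$ and $0<\theta\le\frac12$,
\[
 \|u^M_n(t+h)-u^M_n(t)\|_p\le C\min\big(1,\;k_n^2h+k_n\sqrt h\big)
 \le Ck_n^{2\theta}h^\theta .
\]
Kolmogorov's criterion \cite[Theorem I.2.1]{RY} says that if a continuous
process satisfies $\|X(t+h)-X(t)\|_p\le Lh^\theta$ and $0<\beta<\theta-1/p$, then
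its $\beta$-H\"older seminorm on $[0,T]$ has $L^p$ norm at most a constant
(depending on $\beta,\theta,p,T$) times $L$. Together with \eqref{fixed} at
$t=0$, it gives
\begin{equation}\label{key}
 \Big\|\,\|u^M_n\|_{C^{\theta/2}([0,T])}\Big\|_p\le Ck_n^{2\theta}
 \qquad\text{for }0<\theta\le\tfrac12,\ p>2/\theta .
\end{equation}

\smallskip
\emph{Step 3: the limit.}
By \eqref{key} and the Ascoli--Arzel\`a theorem, $\{u_n^M\}_M$ is tight in
$C([0,\infty);\R^2)$ for each $n$. Hence $\{u^M\}_M$ is tight in the countable
product $\cC$, and by Prohorov's theorem a subsequence converges in law to some
$v$. Shifts and evaluations are continuous on $\cC$, so $v$ is
$\mu^\nu$-stationary. By Fatou's lemma for convergence in law, \eqref{key} gives
$\|\sup_{[0,T]}|v_n|\,\|_p\le Ck_n^{2\theta}$. Choosing $2\theta<\alpha$ we get
\[
 \|N_{\alpha,T}(v)\|_p\le C\sum_nk_n^{2\theta-\alpha}<\infty
\]
for all large $p$, which proves \eqref{mom}.

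Finally, for $M\ge n$ equation \eqref{gal} reads
\[
 W_n^\ep(u^M)(t)-\ep w_n(t)=\frac1{\sqrt2\,k_n}\int_0^t
 \big[1-\chi(|u^M(s)|^2/M^2)\big]B_n(u^M(s))\,ds .
\]
By \eqref{fixed} and the Cauchy--Schwarz inequality, the supremum norm of the
right-hand side on $[0,T]$ has expectation at most
$C\,\po(|\Pi_M\xi|>M)^{1/2}$. This tends to $0$, because
$\E|\Pi_M\xi|^2=2M/\nu$. Thus $\Phi^\ep(u^M)\to(\xi,\ep w)$ in probability.
Since $\Phi^\ep$ is continuous, $\Phi^\ep(v)$ has the law of $(\xi,\ep w)$.
\end{proof}

\section{Stochastic viscous shell models}\label{S-visc}
In this section $\ep=1$, and we write $W,\Phi$ for $W^1,\Phi^1$. The equation is
\begin{equation}\label{visc}
 du+[\nu Au+B(u,u)]\,dt=\sqrt{2A}\,dw .
\end{equation}
The following statement contains Theorem 3.1 and Proposition 3.10 of \cite{BF}.

\begin{theorem}\label{T-visc}
There is a Borel set $\tilde H\subset\mathbb H$, with $\mu^\nu(\tilde H)=1$, for
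which the following holds for all $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $x\in\tilde H$, equation \eqref{visc} has a global strong
solution $u_x$ with $u_x(0)=x$ and paths in $C([0,\infty);\mathbb H)$. For all
$T>0$ and $p\ge1$, it is pathwise unique in $C([0,T];H^{-\alpha})$ and
\[
 \E\|u_x\|^p_{C([0,T];H^{-\alpha})}<\infty .
\]
\item[(ii)] For every $t\ge0$ and every $\mu^\nu$-integrable Borel function
$\phi$ on $H^{-\alpha}$,
\[
 \int\E\,\phi(u_x(t))\,\mu^\nu(dx)=\int\phi\,d\mu^\nu .
\]
\item[(iii)] If the initial value has law $\mu^\nu$ and is independent of $w$,
then \eqref{visc} has a unique strong solution with paths in
$C([0,\infty);\mathbb H)$, and this solution is $\mu^\nu$-stationary.
\end{enumerate}
\end{theorem}

We first show that $\Phi$ is one-to-one on the relevant paths, and then we
invert it.

\subsection{Uniqueness}
The next lemma is deterministic. Note that $W(u)$ on $[0,T]$ involves only the
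values of $u$ on $[0,T]$.

\begin{lemma}\label{L-uniq}
Let $0<\alpha<1$ and $u,\tilde u\in C([0,T];H^{-\alpha})$. If $u(0)=\tilde u(0)$
and $W(u)=W(\tilde u)$ on $[0,T]$, then $u=\tilde u$ on $[0,T]$.
\end{lemma}

\begin{proof}
The difference $y=u-\tilde u$ satisfies $y(0)=0$ and
\[
 \dot y_n+\nu k_n^2y_n=-B_n(y,u)-B_n(\tilde u,y).
\]
Let $R$ bound the norms of $u$ and $\tilde u$ in $C([0,T];H^{-\alpha})$, and for
$\kappa>0$ set
\[
 D=\sup_n\sup_{0\le t\le T}e^{-\kappa t}k_n^{-\alpha}|y_n(t)|\le2R .
\]
By \eqref{B1}, with $C$ independent of $\kappa$,
\[
 |y_n(t)|\le CRD\,k_n^{1+2\alpha}\int_0^te^{-\nu k_n^2(t-s)}e^{\kappa s}ds
 \le CRD\,\frac{k_n^{1+\alpha}}{\kappa+\nu k_n^2}\;k_n^\alpha e^{\kappa t}.
\]
Since $\kappa+\nu k_n^2\ge\kappa^{(1-\alpha)/2}(\nu k_n^2)^{(1+\alpha)/2}$, we
obtain $D\le CR\,\kappa^{-(1-\alpha)/2}D$. For large $\kappa$ this forces $D=0$.
\end{proof}

\subsection{Global existence and invariance}
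\begin{proof}[Proof of Theorem \ref{T-visc}]
Let $v$ be the process of Proposition \ref{P-stat}. Put $N_j=N_{1/j,j}$ for
$j\in\mathbb N$; each $N_{\alpha,T}$ is bounded by a multiple of $N_j$ for all
large $j$. By \eqref{mom}, $v$ lies a.s.\ in the Borel set
$\bigcap_j\{N_j<\infty\}\subset C([0,\infty);\mathbb H)$. A probability measure
on a Polish space is inner regular, so this set contains a $\sigma$-compact
subset $\cK$ of $\cC$ with $v\in\cK$ a.s.

The image $G=\Phi(\cK)$ is $\sigma$-compact, hence Borel. Since $\Phi(v)$ has
the law of $(\xi,w)$, we have $(\xi,w)\in G$ a.s. By Lemma \ref{L-uniq}, the map
$\Phi:\cK\to G$ is a bijection. Let $U$ be its inverse, extended by $0$ outside
$G$, and define
\[
 u_x=U(x,w).
\]

Let $t\ge0$ and let $F\subset S$ be closed. For $(x,g)\in G$, Lemma
\ref{L-uniq} on $[0,t]$ shows that $U(x,g)(t)\in F$ if and only if
\[
 (x,g|_{[0,t]})\in\big\{\big(u(0),W(u)|_{[0,t]}\big):\ u\in\cK,\ u(t)\in F\big\}.
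\]
The set on the right is a continuous image of a $\sigma$-compact set, so it is
Borel. Hence $U$ is Borel, and on $G$ the value $U(x,g)(t)$ is a measurable
function of $(x,g|_{[0,t]})$. It follows that $u_x$ is a strong solution
starting from $x$ whenever $(x,w)\in G$ a.s., and that $U(\xi,w)$ is a strong
solution starting from $\xi$. Uniqueness in both cases is Lemma \ref{L-uniq}.

Since $U(\Phi(v))=v$ a.s., the process $U(\xi,w)$ has the law of $v$. This
proves (iii). By Fubini's theorem it also gives
\begin{equation}\label{fub}
 \int\E f(u_x)\,\mu^\nu(dx)=\E f(v)\qquad
 \text{for every Borel }f:\cC\to[0,\infty].
\end{equation}
Set
\[
 \tilde H=\big\{x\in\mathbb H:\ \po((x,w)\in G)=1\ \text{ and }\
 \E N_j(u_x)^j<\infty\text{ for all }j\big\}.
\]
This Borel set has full measure, by Fubini's theorem for the first condition
and by \eqref{fub} and \eqref{mom} for the second. In view of \eqref{N}, this
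proves (i). To obtain (ii), extend $\phi$ by $0$ to $S$ and take
$f(u)=\phi^\pm(u(t))$ in \eqref{fub}.
\end{proof}

\begin{remark}
The flow property follows as well. Let $u=U(\xi,w)$ and fix $s\ge0$. By
stationarity $u(s+\cdot)\in\cK$ a.s., and therefore
\[
 u(s+\cdot)=U\big(u(s),\,w(s+\cdot)-w(s)\big)\qquad\text{a.s.}
\]
Since $w$ has independent increments, the operators
$P_t\phi(x)=\E\phi(u_x(t))$ satisfy $P_{s+t}\phi=P_sP_t\phi$ $\mu^\nu$-a.e. By
(ii) and Jensen's inequality they are contractions of $L^q(\mu^\nu)$ for every
$q\ge1$.
\end{remark}

\section{Inviscid shell models}\label{S-inv}
We turn to the equation
\begin{equation}\label{eul}
 \frac{du}{dt}+B(u,u)=0
\end{equation}
and recover Theorem 4.2 of \cite{BF}. As in that paper, H\"older continuity on
$\R$ is meant on each bounded interval.

\begin{theorem}
For every $\nu>0$ there is a $\mu^\nu$-stationary process $\{v(t)\}_{t\in\R}$
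such that almost every path solves \eqref{eul} on $\R$ and belongs to
$C^\gamma(\R;H^{-1-\alpha})$ for all $0\le\gamma<1$ and $\alpha>0$.
\end{theorem}

\begin{proof}
Take $\ep=0$ in Proposition \ref{P-stat}. Then $W^0(v)=0$ a.s., that is, $v$
solves \eqref{eul} on $[0,\infty)$. By stationarity, the laws of the processes
$\{v(t+j)\}_{t\ge-j}$ on the spaces $C([-j,\infty);S)$, $j\in\mathbb N$, are
consistent. Kolmogorov's extension theorem gives a $\mu^\nu$-stationary process
with paths in $C(\R;S)$, again denoted by $v$, which solves \eqref{eul} on $\R$
component by component.

By \eqref{B1} and \eqref{gauss}, for every $t$,
\[
 \Big\|\,\|B(v(t))\|_{H^{-1-\alpha}}\Big\|_p
 \le\sum_nk_n^{-1-\alpha}\|B_n(\xi)\|_p\le C\sum_nk_n^{-\alpha}<\infty .
\]
Hence, almost surely, $v(0)\in\mathbb H$ and
$B(v)\in L^p_{\rm loc}(\R;H^{-1-\alpha})$ for all $p\in[1,\infty)$ and
$\alpha>0$. The identity $v(t)-v(s)=-\int_s^tB(v(r))\,dr$ therefore holds in
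$H^{-1-\alpha}$. By H\"older's inequality, $v$ is H\"older continuous of order
$1-1/p$ on bounded intervals, and $p$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} S. Albeverio, A.B. Cruzeiro:
Global flows with invariant (Gibbs) measures for Euler and Navier--Stokes two
dimensional fluids, \emph{Comm. Math. Phys.} 129 (1990), 431--444.

\bibitem{af} S. Albeverio, B. Ferrario:
Uniqueness of solutions of the stochastic Navier--Stokes equation with invariant
measure given by the enstrophy, \emph{Ann. Probab.} 32 (2004), 1632--1649.

\bibitem{BF} H. Bessaih, B. Ferrario:
Invariant Gibbs measures of the energy for shell models of turbulence: the
inviscid and viscous cases, \emph{Nonlinearity} 25 (2012), 1075--1097.
Statements are numbered as in arXiv:1103.2151.

\bibitem{BF2} H. Bessaih, B. Ferrario:
2D hydrodynamical systems: invariant measures of Gaussian type, arXiv:1110.1887.

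\bibitem{dd} G. Da Prato, A. Debussche:
Two-dimensional Navier--Stokes equations driven by a space-time white noise,
\emph{J. Funct. Anal.} 196 (2002), 180--210.

\bibitem{deb} A. Debussche:
The 2D-Navier--Stokes equations perturbed by a delta correlated noise, in
\emph{Probabilistic Methods in Fluids}, World Scientific, 2003, 115--129.

\bibitem{F} A. Friedman:
\emph{Stochastic Differential Equations and Applications}, Vol. 1, Academic
Press, 1975.

\bibitem{G} E.B. Gledzer:
System of hydrodynamic type admitting two quadratic integrals of motion,
\emph{Sov. Phys. Dokl.} 18 (1973), 216--217.

\bibitem{K} T.G. Kurtz:
Weak and strong solutions of general stochastic models,
\emph{Electron. Commun. Probab.} 19 (2014), no. 58; arXiv:1305.6747.

\bibitem{sabra} V.S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia,
D. Vandembroucq: Improved shell model of turbulence,
\emph{Phys. Rev. E} 58 (1998), 1811--1822.

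\bibitem{M} A. Montagnani:
A stationary solution for the mixed turbulence shell model, arXiv:2009.07952.

\bibitem{goy} K. Ohkitani, M. Yamada:
Temporal intermittency in the energy cascade process and local Lyapunov analysis
in fully developed model turbulence, \emph{Progr. Theoret. Phys.} 81 (1989),
329--341.

\bibitem{RY} D. Revuz, M. Yor:
\emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{R} M. Romito:
Uniqueness and blow-up for a stochastic viscous dyadic model,
\emph{Probab. Theory Related Fields} 158 (2014), 895--924; arXiv:1111.0536.

\bibitem{YW} T. Yamada, S. Watanabe:
On the uniqueness of solutions of stochastic differential equations,
\emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}
\end{document}
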